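\documentclass[oneside,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cell}{Cell}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
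\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\LT}{\mathsf{T}}
\newcommand{\kos}[2]{{#1}/\!\!/{#2}}

\title{Gorenstein duality localizes, and holds for $2$-local compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that Gorenstein duality for a commutative ring spectrum with Noetherian homotopy passes from any prime ideal to all smaller ones. For the cochains on a connected space with Noetherian cohomology over a field, it follows that the Gorenstein condition is equivalent to local Gorenstein duality. We then settle a question of Barthel, Castellana, Heard, and Valenzuela: every $2$-local compact group satisfies local Gorenstein duality, whereas at each odd prime there are counterexamples of every positive rank.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

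\section{Introduction}

A Noetherian local ring is Gorenstein precisely when its local cohomology is a single copy of the injective hull of the residue field, and this property is inherited by every localization of the ring. The condition has several analogs for a commutative ring spectrum $R$ which is an augmented algebra over a field $k$. Following Dwyer, Greenlees, and Iyengar \cite{DGI}, one calls $R$ \emph{Gorenstein of shift $a$} if $R\to k$ is proxy-regular and $\Hom_R(k,R)\simeq\Sigma^ak$. One says that $R$ satisfies \emph{Gorenstein duality} if $\Cell_k(R)\simeq\Sigma^a\Hom_k(R,k)$. Finally, $R$ satisfies \emph{local Gorenstein duality} \cite{BHV,BCHV21} if
\[
\Gamma_\fp R\simeq\Sigma^{a+d}\,T_R(I_\fp)
\]
for every homogeneous prime $\fp\subset\pi_*R$, where $d=\dim\pi_*R/\fp$. Here $\Gamma_\fp$ is local cohomology at $\fp$, and $T_R(I_\fp)$ is the $R$-module whose homotopy is the injective hull of $\pi_*R/\fp$.

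Benson and Greenlees \cite{BG} proved local Gorenstein duality for $C^*(BG;\F_p)$ when $G$ is a compact Lie group with orientable adjoint representation. They used a unitary embedding of $G$ to lift the dual localization of Greenlees and Lyubeznik \cite{GL} to spectra. Barthel, Castellana, Heard, and Valenzuela abstracted this into an ascent theorem \cite[Proposition 3.4 and Theorem 3.12]{BCHV21}. It gives local duality for a Gorenstein algebra which receives a finite morphism from an algebra already known to have local duality, subject to orientability, cosmallness, and completeness hypotheses. They applied it to $p$-compact groups, $p$-local finite groups, and rational spaces. Pol and Williamson \cite{PoW} later obtained chromatic examples, again by comparison along finite morphisms.

Two questions are left open in \cite{BCHV21}, and to our knowledge neither has been answered since. The first is whether Gorenstein duality implies local Gorenstein duality. We show that no comparison morphism is needed for this, and not even a ground field.

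\begin{thm*}[Theorem \ref{thm:localize}]
Let $R$ be a commutative ring spectrum with $A=\pi_*R$ Noetherian, and let $\fp\subseteq\fq$ be homogeneous primes. If $\Gamma_\fq R\simeq\Sigma^aT_R(I_\fq)$, then $\Gamma_\fp R\simeq\Sigma^{a+d}T_R(I_\fp)$, where $d=\dim(A/\fp)_\fq$.
\end{thm*}

For cochain algebras, every hypothesis of the ascent theorem other than the Gorenstein condition on the target can therefore be dropped.

\begin{thm*}[Theorem \ref{thm:equivalent}]
Let $k$ be any field and $X$ a connected space with $H^*(X;k)$ Noetherian. Then $R=C^*(X;k)$ satisfies local Gorenstein duality of shift $a$ if and only if $\Hom_R(k,R)\simeq\Sigma^ak$.
\end{thm*}

This was known for $k=\Q$ and $X$ simply connected \cite[Theorem 4.19]{BCHV21}.

The second question is whether $C^*(B\cG;\F_p)$ satisfies local Gorenstein duality, or is at least Gorenstein, for every $p$-local compact group $\cG$ in the sense of Broto, Levi, and Oliver \cite{BLO07}. In rank zero, that is, for $p$-local finite groups, the Gorenstein condition is due to Cantarero, Castellana, and Morales \cite{CCM}. In positive rank the answer depends on the prime.

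\begin{thm*}[Theorem \ref{thm:two} and Propositions \ref{prop:shift} and \ref{prop:odd}]
\leavevmode
\begin{enumerate}
\item For every $2$-local compact group $\cG$, the algebra $C^*(B\cG;\F_2)$ is Gorenstein and satisfies local Gorenstein duality. If $B\cG$ is simply connected, the shift is $r+2N$, where $r$ is the rank of $\cG$ and $N$ is the number of reflections in its Weyl group.
\item For every odd prime $p$ and every $r\ge1$, there is a $p$-local compact group of rank $r$ whose cochain algebra is not Gorenstein.
\end{enumerate}
\end{thm*}

Part (2) is a small variation on a known example in Lie group cohomology. We do not classify the Gorenstein $p$-local compact groups for odd $p$.

Most of the work goes into part (1), where we have no unitary embedding at our disposal. We study the dualizing module $\omega$ of $C^*(B\cG;\F_2)$ by induction over centralizers and central quotients, a scheme familiar from the theory of $p$-compact groups. Lannes' functor shows that $\omega$ is a line bundle away from the closed point. We then consider the Gysin map from the centralizer of a central involution of the Sylow subgroup. If this map is nonzero on the generator, then $\omega$ is free for formal reasons. If it is zero, then the cohomology has depth at least two and the fusion of four-groups is severely restricted. In that case the detection theorem of Carlson and Th\'evenaz for endotrivial modules \cite{CT} trivializes the line bundle.

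\subsection*{Conventions}
Ring spectra are $E_\infty$, and homotopy groups are graded homologically. Unless we say otherwise, ideals are homogeneous, and modules, localizations, completions, limits, and injective hulls are formed in the graded sense. A four-group is a group isomorphic to $(\Z/2)^2$.

\section{Localization of Gorenstein duality}

In this section $R$ is a ring spectrum such that $A=\pi_*R$ is Noetherian. We fix notation and then prove the first theorem of the introduction, in a version for modules.

\subsection{Local cohomology and injective modules}
We use the following facts from \cite{GM,BIK,BHV}. For an ideal $\fa=(x_1,\dots,x_s)$, the Koszul object $\kos{R}{\fa}$ is the tensor product of the cofibers of the $x_i$. The localizing subcategory it generates consists of the modules with $\fa$-power torsion homotopy. The colocalization $\Gamma_{\cV(\fa)}$ onto this subcategory is given by tensoring with the fibers of the maps $R\to R[x_i^{-1}]$. It vanishes on $M$ if and only if $\kos{R}{\fa}\otimes_RM\simeq0$, and there is a spectral sequence $H^*_\fa(\pi_*M)\Rightarrow\pi_*\Gamma_{\cV(\fa)}M$.

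The completion $\Hom_R(\Gamma_{\cV(\fa)}R,M)$ depends only on $\Gamma_{\cV(\fa)}M$, and has the same image under $\Gamma_{\cV(\fa)}$ as $M$. If $\pi_*M$ is finitely generated, its homotopy is the $\fa$-adic completion of $\pi_*M$. For a prime $\fp$ we put $\Gamma_\fp M=\Gamma_{\cV(\fp)}M_\fp$.

Each injective $A$-module $I$ determines an $R$-module $T_R(I)$ by the formula
\[
\pi_*\Hom_R(M,T_R(I))\cong\Hom_A(\pi_*M,I).
\]
In particular, $M\simeq T_R(I)$ as soon as $\pi_*M\cong I$. We write $I_\fp$ for the injective hull of $A/\fp$.

\subsection{The localization theorem}
The proof descends one prime at a time. In place of dual localization it uses the identity \eqref{eq:warwick} below, a case of Greenlees' Warwick duality \cite{Gre01}.

\begin{thm}\label{thm:localize}
Let $M$ be an $R$-module with $\pi_*M$ finitely generated, let $\fp\subseteq\fq$ be primes of $A$, and let $d=\dim(A/\fp)_\fq$. If $\Gamma_\fq M\simeq\Sigma^aT_R(I_\fq)$, then $\Gamma_\fp M\simeq\Sigma^{a+d}T_R(I_\fp)$.
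\end{thm}

\begin{proof}
A chain of primes of length $d$ from $\fp$ to $\fq$ cannot be refined, so it suffices to treat $d=1$. After localizing and suspending, we may assume that $A$ is local with maximal ideal $\fq$ and that $a=0$. Choose $x\in\fq\setminus\fp$ of even degree, and write $\Gamma=\Gamma_{\cV(\fp)}$, $\Gamma_x=\Gamma_{\cV(x)}$, and $K=\kos{R}{\fp}$. The only primes containing $\fp$ are $\fp$ and $\fq$. Hence
\[
\Gamma_\fq=\Gamma\,\Gamma_x,\qquad \Gamma_\fp=\Gamma(-)[x^{-1}],
\]
and $\kappa=(A/\fp)[x^{-1}]$ is the graded residue field of $\fp$. Put $J=\pi_*\Gamma_\fp M$. We must show that $J\cong\Sigma I_\fp$.

\emph{Step 1: $J$ is injective.} Let a hat denote completion at $x$. The ring $\widehat A$ is faithfully flat over $A$, and $\widehat M\simeq M\otimes_R\widehat R$, so $\pi_*\Gamma_\fp\widehat M\cong J\otimes_A\widehat A$. The functor $\Phi=\Hom_R(R[x^{-1}],-)$ vanishes on $\widehat M$ and fixes $\widehat M[x^{-1}]$. Applying it to the cofiber sequence $\Gamma_xM\to\widehat M\to\widehat M[x^{-1}]$ gives
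\begin{equation}\label{eq:warwick}
\widehat M[x^{-1}]\simeq\Sigma\Phi\Gamma_xM.
\end{equation}
Since $\Phi$ commutes with $K\otimes_R-$, it preserves the modules killed by $\Gamma$, and so $\Gamma\Phi\Gamma\simeq\Gamma\Phi$. It follows that
\[
\Gamma_\fp\widehat M\simeq\Sigma\Gamma\Phi\Gamma_\fq M\simeq\Sigma\Gamma\Phi T_R(I_\fq).
\]
The homotopy of $\Phi T_R(I_\fq)$ is the injective $A$-module $\Hom_A(A[x^{-1}],I_\fq)$. The local cohomology spectral sequence therefore collapses, and
\begin{equation}\label{eq:J}
J\otimes_A\widehat A\cong\Sigma H^0_\fp\bigl(\Hom_A(A[x^{-1}],I_\fq)\bigr)
\end{equation}
is an injective $A$-module. For $N$ finitely generated we get $\Ext^1_A(N,J)\otimes_A\widehat A\cong\Ext^1_A(N,J\otimes_A\widehat A)=0$. Thus $J$ is injective. Being $\fp$-local and $\fp$-power torsion, it has the form $\bigoplus_{i\in\Lambda}\Sigma^{b_i}I_\fp$.

\emph{Step 2: the shifts.} Applying $\Hom_A(A/\fp,-)$ to \eqref{eq:J} yields
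\[
\bigoplus_{i\in\Lambda}\Sigma^{b_i}\kappa\otimes_A\widehat A\cong\Sigma\Hom_A(\kappa,I_\fq).
\]
Let $G\le\Z$ be the group of degrees in which $\kappa$ is nonzero. The nonzero ring $\kappa\otimes_A\widehat A=\widehat{A/\fp}\,[x^{-1}]$ is concentrated in degrees belonging to $G$. So is $\Hom_A(A/\fp,I_\fq)$, because it is an essential extension of $A/\fq$ over $A/\fp$. Hence so is $\Hom_A(\kappa,I_\fq)$. We conclude that $b_i\in1+G$, so that $\Sigma^{b_i}\kappa\cong\Sigma\kappa$ and $\Sigma^{b_i}I_\fp\cong\Sigma I_\fp$.

\emph{Step 3: the number of summands.} For an $A$-module $N$, put
\[
h(N)=\ell(N/xN)-\ell(\ker(x\colon N\to N))
\]
whenever both lengths are finite. This is additive in short exact sequences and vanishes on modules of finite length. Suppose that $N$ is finitely generated and $\fp$-power torsion. A prime filtration shows that $h(N)=h(A/\fp)\,\ell_{A_\fp}(N_\fp)$, where $h(A/\fp)>0$. Moreover, $H^0_{(x)}(N)$ has finite length, and
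\[
h(H^1_{(x)}(N))=-h(N)=h(\Hom_A(N,I_\fq)).
\]
We apply this to $N=\pi_*K$ and $N'=\pi_*\Hom_R(K,M)$. The equivalence $\Gamma_x\Hom_R(K,M)\simeq\Hom_R(K,\Gamma_\fq M)$ gives an exact sequence
\[
0\to\Sigma^{-1}H^1_{(x)}(N')\to\Hom_A(N,I_\fq)\to H^0_{(x)}(N')\to0.
\]
Hence $h(N)=h(N')$, so $N_\fp$ and $N'_\fp$ have the same length. On the other hand,
\[
N'_\fp\cong\pi_*\Hom_R(K,\Gamma_\fp M)\cong\Hom_A(N,J)
\]
has length $|\Lambda|\cdot\ell(N_\fp)$. Since $N_\fp\neq0$ by Nakayama's lemma, $|\Lambda|=1$.
\end{proof}

\begin{cor}
If $\pi_*R$ is local with maximal ideal $\fm$, then $R$ satisfies local Gorenstein duality of shift $a$ if and only if $\Gamma_\fm R\simeq\Sigma^aT_R(I_\fm)$. \qed
\end{cor}

Likewise, local Gorenstein duality with a shift function, as defined in \cite{PoW}, need only be checked at maximal ideals.

\section{Gorenstein duality for cochain algebras}

We now fix a field $k$ and write $M^\vee=\Hom_k(M,k)$. We express the three Gorenstein conditions in terms of a dualizing module, and then record how they behave under change of rings.

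\subsection{The dualizing module}

\begin{defn}
An augmented $k$-algebra $R$ is \emph{admissible} if $\pi_*R$ is Noetherian, $\pi_0R=k$, and $\pi_iR=0$ for $i>0$. We then write $\fm$ for the maximal ideal of $\pi_*R$, and call $\omega_R=(\Gamma_\fm R)^\vee$ the \emph{dualizing module} (compare \cite{Gre07}).
\end{defn}

The main example is $C^*(X;k)$ for a pointed connected space $X$ with Noetherian cohomology. The next lemma is a standard form of Nakayama's lemma.

\begin{lem}\label{lem:nakayama}
Let $R$ be admissible, and let $M$ be an $R$-module with $\pi_iM=0$ for $i>n$.
\begin{enumerate}
\item The map $\pi_nM\to\pi_n(k\otimes_RM)$ is injective.
\item If $\pi_*(k\otimes_RM)$ is finite-dimensional, then $M$ is compact. If $k\otimes_RM\simeq\Sigma^jk$, then $M\simeq\Sigma^jR$.
\item The morphism $R\to k$ is proxy-regular, and $\Cell_k\simeq\Gamma_\fm$.
\end{enumerate}
\end{lem}

\begin{proof}
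Let $C$ be the cofiber of $k\to R$, so that $\Sigma C$ lies in degrees $\le0$. The bar construction filters the cofiber of $M\to k\otimes_RM$ with quotients $(\Sigma C)^{\otimes i}\otimes_kM$ for $i\ge1$. This cofiber thus lies in degrees $\le n$, which proves (1).

If $M\ne0$, take $n$ maximal with $\pi_nM\neq0$. By (1), a nonzero class $\Sigma^nR\to M$ has a cofiber for which $\dim\pi_*(k\otimes_R-)$ is smaller by one. Now (2) follows by induction.

By (1) there is also a map $M\to k\otimes_RM\to\Sigma^nk$ which is onto on homotopy. Inductively, every module with finite-dimensional homotopy lies in the thick subcategory generated by $k$. This applies to $\kos{R}{\fm}$, and $k$ lies in the localizing subcategory generated by $\kos{R}{\fm}$. This is (3).
\end{proof}

\begin{prop}\label{prop:omega}
Let $R$ be admissible.
\begin{enumerate}
\item The module $\pi_*\omega_R$ is finitely generated, and $\omega_R^\vee\simeq\Gamma_\fm R$.
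\item For each prime $\fp$ of dimension $d$, we have $\Gamma_\fp\omega_R\simeq\Sigma^dT_R(I_\fp)$.
\item The $R$-module $\omega_R$ is indecomposable.
\item If $R\to R'$ is a morphism of admissible algebras and $\pi_*R'$ is a finitely generated $\pi_*R$-module, then $\omega_{R'}\simeq\Hom_R(R',\omega_R)$.
\end{enumerate}
\end{prop}

\begin{proof}
The local cohomology spectral sequence shows that $\pi_*\Gamma_\fm R$ is Artinian, so (1) follows from graded Matlis duality. By adjunction $\omega_R\simeq\Hom_R(\Gamma_\fm R,R^\vee)$ is the completion of $R^\vee=T_R(I_\fm)$. Hence $\Gamma_\fm\omega_R\simeq T_R(I_\fm)$, and (2) follows from Theorem \ref{thm:localize}. Part (3) holds because $I_\fm$ is indecomposable and $\Gamma_\fm$ kills no nonzero module with finitely generated homotopy. For (4), dualize the equivalence $\Gamma_\fm R\otimes_RR'\simeq\Gamma_{\fm'}R'$.
\end{proof}

\begin{thm}\label{thm:equivalent}
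For an admissible $k$-algebra $R$, the following are equivalent:
\begin{enumerate}
\item $\Hom_R(k,R)\simeq\Sigma^ak$, that is, $R$ is Gorenstein of shift $a$.
\item $\omega_R\simeq\Sigma^{-a}R$.
\item $R$ satisfies Gorenstein duality of shift $a$.
\item $R$ satisfies local Gorenstein duality of shift $a$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\Hom_R(k,R)\simeq\Hom_R(k,\Gamma_\fm R)\simeq(k\otimes_R\omega_R)^\vee$, and $\omega_R$ is bounded above. Thus (1) and (2) are equivalent by Lemma \ref{lem:nakayama}. Conditions (2) and (3) correspond under $(-)^\vee$. Proposition \ref{prop:omega}(2) shows that (2) implies (4), and (3) is the case $\fp=\fm$ of (4).
\end{proof}

The implication from (1) to (3) is an instance of automatic orientability, which is known in many situations; see \cite{DGI,BCHV21,PeW}.

\subsection{Ascent and descent}
The first lemma adapts the argument of \cite[Proposition 8.6]{DGI} to morphisms that need not be finite.

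\begin{lem}\label{lem:ascent}
Let $R_0\to R$ be a morphism of admissible algebras, and suppose that the homotopy of $Q=k\otimes_{R_0}R$ is a finitely generated $\pi_*R$-module. If $R_0$ and $Q$ are Gorenstein, then so is $R$.
\end{lem}

\begin{proof}
Let $a$ be the shift of $R_0$, and let $K=\kos{R}{\fm}$. The module $k\otimes_{R_0}K\simeq Q\otimes_RK$ has finite-dimensional homotopy, so $K$ is compact over $R_0$ by Lemma \ref{lem:nakayama}. We obtain equivalences of $Q$-modules
\[
\Hom_R(Q,K)\simeq\Hom_{R_0}(k,K)\simeq\Hom_{R_0}(k,R_0)\otimes_{R_0}K\simeq\Sigma^aQ\otimes_RK.
\]
Apply $\Hom_Q(k,-)$ and use that $K$ is compact over $R$. With $V=k\otimes_RK$, the result is
\[
\Hom_R(k,R)\otimes_kV\simeq\Sigma^a\Hom_Q(k,Q)\otimes_kV.
\]
As $\pi_*V$ is nonzero and finite-dimensional, $\pi_*\Hom_R(k,R)$ is one-dimensional.
\end{proof}

\begin{lem}\label{lem:descent}
Let $R\to R'$ be a morphism of admissible algebras such that $A'=\pi_*R'$ is a finitely generated module over $A=\pi_*R$. Let $\fq\subset A'$ be a prime over $\fp\subset A$ such that $A_\fp\to A'_\fq$ is flat. If $R'$ is Gorenstein, then $(\pi_*\omega_R)_\fp$ is free of rank one over $A_\fp$.
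\end{lem}

\begin{proof}
Put $J=\pi_*\Gamma_\fp R$. The prime $\fq$ is minimal over $\fp A'$, so $\Gamma_\fq R'\simeq\Gamma_\fp R\otimes_RR'_\fq$. By flatness and Theorem \ref{thm:equivalent}, $J\otimes_AA'_\fq\cong\Sigma^jI_\fq$ for some $j$. Therefore
\[
\Ext^i_{A_\fp}(A_\fp/\fp,J)\otimes_{A_\fp}A'_\fq\cong\Ext^i_{A'_\fq}(A'_\fq/\fp A'_\fq,\Sigma^jI_\fq).
\]
The right side vanishes for $i>0$, and for $i=0$ it has the same finite length as $A'_\fq/\fp A'_\fq$. By faithful flatness, the $\fp$-power torsion module $J$ is injective with simple socle, so it is a shift of $I_\fp$. Proposition \ref{prop:omega}(2) now shows that $\Gamma_\fp\omega_R$ is a suspension of $\Gamma_\fp R$. Hence the $\fp$-adic completions of $(\pi_*\omega_R)_\fp$ and $A_\fp$ agree up to shift. It follows that $(\pi_*\omega_R)_\fp$ is cyclic with zero annihilator.
\end{proof}

\section{The cohomology of $p$-local compact groups}

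This section prepares the inductive argument. From here on $k=\F_p$. We omit it from the notation for cochains and cohomology, and write $H^*(P)=H^*(BP)$ for a discrete group $P$.

\subsection{Recollections}
A discrete $p$-toral group $S$ has a normal subgroup $S_0\cong(\Z/p^\infty)^r$ such that $S/S_0$ is a finite $p$-group. Its \emph{rank} is $r$, and its \emph{order} is the pair $|S|=(r,|S/S_0|)$, ordered lexicographically. Proper subgroups have smaller order. The group $S$ is locally finite, and its center is nontrivial if $S\ne1$.

A $p$-local compact group $\cG=(S,\cF)$ is a saturated fusion system $\cF$ over such a group. It has a unique centric linking system $\cL$ \cite{LL}, a classifying space $B\cG=|\cL|^\wedge_p$ whose fundamental group is a finite $p$-group, and a map $\theta\colon BS\to B\cG$. We use the terminology of \cite{BLO07}, and the following results from Sections 2 and 3 of that paper.

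\begin{enumerate}
\item[(F1)] The Weyl group $W=\Aut_\cF(S_0)$ is finite. Every morphism of $\cF$ between subgroups of $S_0$ is the restriction of an element of $W$.
\item[(F2)] The system $\cF$ is generated by the groups $\Aut_\cF(P)$ with $P$ centric and radical. These $P$ form finitely many $S$-conjugacy classes, and each $\Out_\cF(P)$ is finite.
\item[(F3)] There is an inclusion-preserving operation $P\mapsto P^\bullet$ on subgroups, with $P\le P^\bullet\le PS_0$, whose values form finitely many $S$-conjugacy classes. Every $\varphi\in\Hom_\cF(P,S)$ has a unique extension $\varphi^\bullet\in\Hom_\cF(P^\bullet,S)$.
\end{enumerate}

We also need four facts about $H=H^*(B\cG)$.

\begin{enumerate}
\item[(C1)] For $\varphi\in\Hom_\cF(P,S)$ we have $\theta\circ B\varphi\simeq\theta|_{BP}$ \cite[Theorem 6.3]{BLO07}. The map $\theta^*$ identifies $H$ with the ring of $\cF$-stable elements in $H^*(S)$, and likewise with coefficients in $\Z/p^n$ \cite[Theorem 2]{Gon}.
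\item[(C2)] The ring $H$ is Noetherian, and $H^*(P)$ is a finitely generated $H$-module for every $P\le S$. The morphism $C^*(B\cG)\to C^*(BS)$ has a $C^*(B\cG)$-linear retraction. See \cite{BCHV19} and \cite[Proposition 5.5]{BCHV21}.
\item[(C3)] For $E\le S$ elementary abelian, let $\fp_E$ be the radical of the kernel of $H\to H^*(E)$. Every prime of $H$ contains some $\fp_E$, and $\fp_E\subseteq\fp_F$ if and only if $F$ is $\cF$-conjugate to a subgroup of $E$. This is part of Quillen stratification \cite[Section 5]{BCHV19}.
\item[(C4)] A fully centralized elementary abelian $E\le S$ has a centralizer $C_\cG(E)=(C_S(E),C_\cF(E))$. This is a $p$-local compact group, with a map $BC_\cG(E)\to B\cG$ compatible with $C_S(E)\le S$. As an $H$-algebra, $H^*(BC_\cG(E))$ is the component $\LT_E(H;f)$ of Lannes' functor at the restriction $f\colon H\to H^*(E)$ \cite[Theorem 4 and Section 5]{Gon}.
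\end{enumerate}

In particular, $C^*(B\cG)$ is admissible. We call $\cG$, or $\cF$, \emph{Gorenstein} if this algebra is. For the rest of this section $p=2$.

\subsection{Discrete $2$-toral groups}
The first lemma is a variant of the depth theorems of Duflot \cite{Duf} and Green \cite{Green}. Its proof uses the coaction of the center, an idea of Broto and Henn \cite{BH}.

\begin{lem}\label{lem:depth}
Let $P\neq1$ be a discrete $2$-toral group, and let $E$ be its largest central elementary abelian subgroup.
\begin{enumerate}
\item The annihilator of any nonzero element of $H^*(P)$ restricts to zero in $H^*(E)$.
\item Suppose $H^*(P)$ is finite over a connected Noetherian graded algebra $(B,\fm)$, and let $N$ be a $B$-module summand of $H^*(P)$. Then $H^0_\fm(N)=0$. If $N$ has no nonzero submodule of dimension $\le1$, then also $H^1_\fm(N)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
We may extend scalars to $\overline\F_2$, and we work with ungraded spectra. The homomorphism $E\times P\to P$ makes the vector group $V=\Spec H^*(E)$ act on $Y=\Spec H^*(P)$. The orbit map of the origin is the finite morphism $V\to Y$ induced by restriction, so this orbit is infinite.

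Since $V$ is connected, it fixes each of the finitely many associated primes of $H^*(P)$. These primes are homogeneous, so their zero sets contain the origin, and hence its entire orbit. This proves (1), and the vanishing of $H^0_\fm$ in (2).

Let $M$ be the quotient of $H^*(P)$ by its largest submodule of dimension $\le1$. This submodule is the same whether it is formed over $B$ or over $H^*(P)$, and it is preserved by $V$. Under the last hypothesis of (2), $N$ is a summand of $M$. It therefore suffices to show that $M$ has depth at least two at the origin.

Write $H^*(P)$ as a quotient of a polynomial ring $O$ in $n$ variables. The closed points at which $M$ has depth $\le1$ are those in the support of $\Ext^{n-1}_O(M,O)\oplus\Ext^n_O(M,O)$. By the Auslander--Buchsbaum formula, a non-maximal prime in this support would be a one-dimensional associated prime of $M$, and there are none. The support is thus a finite set. It is $V$-invariant, so it cannot contain the origin.
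\end{proof}

\begin{lem}\label{lem:finite}
Let $Q$ be a discrete $2$-toral group. Then $H^*(Q)\to H^*(P)$ is injective for some finite $P\le Q$. For homogeneous $x\in H^*(Q)$, we have $H^*(Q)[x^{-1}]\cong\lim_PH^*(P)[x^{-1}]$, where $P$ runs over the poset of finite subgroups.
\end{lem}

\begin{proof}
Let $r$ be the rank of $Q$. Choose a finite subgroup $P'$ with $P'Q_0=Q$, and set $P_n=P'\cdot Q_0[2^n]$. These subgroups are cofinal, and $P_n\cap Q_0=Q_0[2^n]$ for large $n$. For such $n$, the fiber $F_n$ of $BP_n\to BQ^\wedge_2$ is also the fiber of $B(Q_0[2^n])\to(BQ_0)^\wedge_2$. Thus $F_n\simeq K(\Z_2^r,1)$, and $F_n\to F_{n+1}$ is multiplication by $2$ on $\pi_1$, hence zero on reduced cohomology.

The spectral sequence
\[
H^s(BQ^\wedge_2;\widetilde H^t(F_n))\Longrightarrow H^{s+t+1}(BQ^\wedge_2,BP_n)
\]
has $r$ rows, so $H^*(BQ^\wedge_2,BP_{n+r})\to H^*(BQ^\wedge_2,BP_n)$ is zero. Hence the $r$-fold transition maps vanish in the towers of kernels and cokernels of $H^*(Q)\to H^*(P_n)$. This remains true after inverting $x$, and both claims follow.
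\end{proof}

\begin{cor}\label{cor:stable}
Let $\cG=(S,\cF)$ be a $2$-local compact group and $x\in H=H^*(B\cG)$ a homogeneous element. Then $H[x^{-1}]\cong\lim_PH^*(P)[x^{-1}]$, where the limit is over the full subcategory of $\cF$ on the finite subgroups.
\end{cor}

\begin{proof}
By Lemma \ref{lem:finite}, the limit consists of those $y\in H^*(S)[x^{-1}]$ with $\varphi^*y=y|_Q$ in $H^*(Q)[x^{-1}]$ for every $\varphi\colon Q\to S$ in $\cF$. By (C1) and (F2), $H$ is the common kernel of finitely many of the $H$-linear maps $y\mapsto\varphi^*y-y|_Q$ on $H^*(S)$. The claim follows since localization is exact.
\end{proof}

\subsection{Centralizers and quotients}
Fix a $2$-local compact group $\cG=(S,\cF)$, and let $H=H^*(B\cG)$.

\begin{lem}\label{lem:flat}
For each prime $\fp\ne\fm$ of $H$, there are a fully centralized elementary abelian subgroup $E\neq1$ and a prime $\fq$ of $H'=H^*(BC_\cG(E))$ over $\fp$ such that $H_\fp\to H'_\fq$ is flat.
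\end{lem}

\begin{proof}
By (C3) we can choose $E$ of minimal rank with $\fp_E\subseteq\fp$. Then $E\ne1$, and we may take $E$ fully centralized. The restriction $f\colon H\to H^*(E)$ is finite, so $\fp=f^{-1}(\fr)$ for a prime $\fr$ of $H^*(E)$. By minimality, $\fr$ does not contain the product $e$ of the nonzero classes in $H^1(E)$.

We use the localization theorem of Dwyer and Wilkerson \cite{DW}; see also \cite{LZ}. It says that if an unstable $H^*(E)$-module $N$ is finitely generated over $H^*(E)$, then the natural map $N\to\LT_E(N;\mathrm{id})$ becomes an isomorphism after inverting $e$.

Put $B=H^*(E)\otimes H$ and $B'=H^*(E)\otimes H'$, and let $I$ be the kernel of $(\mathrm{id},f)\colon B\to H^*(E)$. Lannes' functor is exact, preserves tensor products, and satisfies $\LT_E(H^*(E);\mathrm{id})=H^*(E)$. Thus $\LT_E(-;\mathrm{id})$ carries $(\mathrm{id},f)$ to a map $H^*(E)\otimes\LT_EH\to H^*(E)$, and carries $I^n$ to the $n$th power of its kernel. This map factors through the projection onto the direct factor indexed by $f$, which is $B'$ by (C4). If $I'$ is the kernel of $B'\to H^*(E)$, we therefore have $\LT_E(B/I^n;\mathrm{id})\cong B'/(I')^n$. Since $B/I^n$ is finite over $H^*(E)$, the map $B\to B'$ induces isomorphisms
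\[
(B/I^n)[e^{-1}]\cong(B'/(I')^n)[e^{-1}]\qquad(n\ge1).
\]

Let $\mathfrak P\subset B$ and $\mathfrak Q\subset B'$ be the preimages of $\fr$, and let $\fq=\mathfrak Q\cap H'$. The $I$-adic completion of $B_{\mathfrak P}$ is then the $I'$-adic completion of $B'_{\mathfrak Q}$. This ring is faithfully flat over both, so $B_{\mathfrak P}\to B'_{\mathfrak Q}$ is flat. Hence $B'_{\mathfrak Q}$ is flat over $H_\fp$. It is also faithfully flat over $H'_\fq$, and the lemma follows.
\end{proof}

If $A\le S$ is normal in $\cF$, the morphisms between subgroups containing $A$ induce a saturated fusion system $\cF/A$ over $S/A$; see \cite[Section 1.2]{Gon} or \cite[Section 1]{BLO24}. We write $\cG/A=(S/A,\cF/A)$.

\begin{lem}\label{lem:quotient}
Let $A$ be an abelian normal subgroup of $\cF$ such that $\Aut_\cF(A)$ is a finite $2$-group. If $\cG/A$ is Gorenstein, then so is $\cG$.
\end{lem}

\begin{proof}
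We first construct a fiber sequence $BA^\wedge_2\to B\cG\to B(\cG/A)$. We use linking systems in the sense of \cite[Definition 1.9]{BLO14a}, whose object sets are closed under conjugacy and overgroups and contain the centric radical subgroups. Restricting to a smaller such set does not change the homotopy type of the nerve \cite[Appendix A]{BLO14a}.

Every centric radical subgroup contains the normal subgroup $A$, so we may replace $\cL$ by its full subcategory on the centric subgroups containing $A$. Let $\cL/A$ have objects $P/A$ and morphism sets $\mathrm{Mor}_\cL(P,Q)/A$. Its objects include all $\cF/A$-centric subgroups. We claim that it is a linking system for $\cF/A$.

Let $D(P)$ be the kernel of $\Aut_\cL(P)\to\Aut(P/A)$. Two morphisms $P\to Q$ of $\cL$ which induce the same map on $P/A$ differ by a unique element of $D(P)$. So the only axiom not inherited from $\cL$ is that $D(P)/A=C_{S/A}(P/A)$ when $P/A$ is fully centralized. An element of odd order in $D(P)$ acts trivially on $A$ and on $P/A$, hence on $P$. It therefore lies in $Z(P)$ and is trivial. Thus $D(P)$ is a normal $2$-subgroup of $\Aut_\cL(P)$. If $P$ is fully normalized, the Sylow axiom gives $D(P)\le N_S(P)$, which is the required equality. For any conjugate $P'$ of such a $P$,
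\[
C_{S/A}(P'/A)\le D(P')/A\cong D(P)/A=C_{S/A}(P/A).
\]
If $P'/A$ is fully centralized, comparing orders shows that the inclusion is an equality. This proves the claim.

On each morphism set, $\cL\to\cL/A$ is the quotient by a free action of $A$. By Quillen's Theorem B, the homotopy fiber of $|\cL|\to|\cL/A|$ is $BA$, included via $\theta$. The fundamental group of the base acts on $H_*(BA)$ through the finite $2$-group $\Aut_\cF(A)$, hence nilpotently. So $2$-completion preserves this fiber sequence \cite[II.5.1]{BK}.

As $\pi_1B(\cG/A)$ is a finite $2$-group, the Eilenberg--Moore theorem gives $k\otimes_{C^*(B(\cG/A))}C^*(B\cG)\simeq C^*(BA)$; see \cite[Lemma 3.7]{BCHV21}. The algebra $C^*(BA)$ is Gorenstein, because $H^*(A)$ is the tensor product of a polynomial and an exterior algebra. We conclude by (C2) and Lemma \ref{lem:ascent}.
\end{proof}

\section{Duality for $p$-local compact groups}

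We first show that at the prime $2$ the Gorenstein condition passes from centralizers to the whole group, and then carry out the induction. The last two subsections treat the shift and the odd primes.

\subsection{From centralizers to the group}
For a finite $2$-group $P$, let $k^{tP}$ be the Tate ring spectrum, that is, the cofiber of $\Gamma_\fm C^*(BP)\to C^*(BP)$. Its module category is equivalent to the stable module category of $kP$, compatibly with tensor products and restriction \cite[Section 2]{Mat}. Invertible $k^{tP}$-modules thus correspond to endotrivial $kP$-modules, and we have the following two theorems.

\begin{enumerate}
\item[(E1)] (Dade \cite{Dade}) If $P$ is elementary abelian and not cyclic, each invertible $k^{tP}$-module is equivalent to $\Sigma^nk^{tP}$ for a unique $n$.
\item[(E2)] (Carlson--Th\'evenaz \cite{CT}) If $P$ is not cyclic, generalized quaternion, or semidihedral, an invertible $k^{tP}$-module is determined by its restrictions to the four-groups in $P$.
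\end{enumerate}

We also use two classical facts about finite $2$-groups. One without a normal four-group is cyclic, dihedral, generalized quaternion, or semidihedral \cite[Theorem 5.4.10]{Gor}. One that properly contains a self-centralizing four-group is dihedral or semidihedral \cite[III.14.23 and III.11.9]{Hup}.

\begin{prop}\label{prop:key}
Let $\cG=(S,\cF)$ be a $2$-local compact group with $S$ infinite. If $C_\cG(E)$ is Gorenstein for every fully centralized elementary abelian subgroup $E\ne1$, then $\cG$ is Gorenstein.
\end{prop}

\begin{proof}
Write $R=C^*(B\cG)$, $H=\pi_*R$, $\omega=\omega_R$, and $D=\pi_*\omega$. By Theorem \ref{thm:equivalent}, we must show that $D$ is a free $H$-module of rank one.

By Lemmas \ref{lem:flat} and \ref{lem:descent}, $D_\fp$ is free of rank one for each $\fp\ne\fm$. Hence $D[x^{-1}]$ is an invertible $H[x^{-1}]$-module for every homogeneous $x\in\fm$. Since $H^0_\fm(H)=0$ by (C2) and Lemma \ref{lem:depth}, it also follows that $D$ is a faithful $H$-module.

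Fix an involution $z\in Z(S)$. Put $R_z=C^*(BC_\cG(\langle z\rangle))$ and $H_z=\pi_*R_z$, so that $H\subseteq H_z\subseteq H^*(S)$. By hypothesis and Proposition \ref{prop:omega}(4),
\[
\Hom_R(R_z,\omega)\simeq\omega_{R_z}\simeq\Sigma^{-c}R_z
\]
for some $c$. By (C2), the unit $R\to R_z$ has an $R$-linear retraction $\rho$. Applying $\Hom_R(-,\omega)$ to the unit and to $\rho$ gives $R$-linear maps
\[
g\colon\Sigma^{-c}R_z\to\omega,\qquad s\colon\omega\to\Sigma^{-c}R_z,\qquad gs\simeq\mathrm{id}.
\]
Let $v$ be the unique nonzero element of $\pi_{-c}\Sigma^{-c}R_z$.

\smallskip
\emph{Step 1: we may assume that $g(v)=0$.} If $g(v)\neq0$, then $sg(v)\ne0$, and so $sg(v)=v$. The composite
\[
\Sigma^{-c}R\xrightarrow{g(v)}\omega\xrightarrow{\;s\;}\Sigma^{-c}R_z\xrightarrow{\;\rho\;}\Sigma^{-c}R
\]
is then the identity. Since $\omega$ is indecomposable, $\omega\simeq\Sigma^{-c}R$ and we are done.

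Assume from now on that $g(v)=0$. Then
\begin{equation}\label{eq:conductor}
\text{no nonzero ideal of $H_z$ is contained in $H$.}
\end{equation}
Indeed, if $aH_z\subseteq H$, then $aD=g(aH_zv)\subseteq g(Hv)=0$, and $D$ is faithful.

\smallskip
\emph{Step 2: associated primes.} Call an elementary abelian subgroup $F\le S$ \emph{moving} if $z\in F$ and some element of $\Aut_\cF(F)$ does not fix $z$. Such a subgroup has rank at least two. We claim:
\begin{equation}\label{eq:moving}
\text{for each homogeneous $0\ne a\in H_z$, the ideal $\Ann_{H_z}(a)$ restricts to zero on some moving $F$.}
\end{equation}
Suppose this fails for $a$. Let $b\in aH_z$, let $P$ be $\cF$-centric, and let $\varphi\in\Aut_\cF(P)$. Note that $z\in Z(P)$. If $\varphi(z)=z$, then $\varphi$ lies in $C_\cF(\langle z\rangle)$, and so it fixes $b|_P$. Otherwise the largest central elementary abelian subgroup of $P$ is moving. The annihilator of $b|_P$ contains the image of $\Ann_{H_z}(a)$, so it does not restrict to zero on that subgroup. By Lemma \ref{lem:depth}(1), $b|_P=0$. In both cases $\varphi$ fixes $b|_P$, so $b\in H$ by (F2) and (C1). This contradicts \eqref{eq:conductor} and proves the claim.

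We draw three conclusions from \eqref{eq:moving}.
\begin{enumerate}
\item[(i)] \emph{$S$ contains a four-group.} Take $a=1$.
\item[(ii)] \emph{$H^0_\fm$ and $H^1_\fm$ vanish on both $H$ and $D$.} Every nonzero ideal of $H_z$ has dimension at least two as a module, and hence so does every nonzero $H$-submodule of $H_z$. Up to shift, $H$ and $D$ are summands of $H_z$, which is a summand of $H^*(S)$ by (C2). Now apply Lemma \ref{lem:depth}(2).
\item[(iii)] \emph{If no $\cF$-conjugate of a four-group $E$ lies in a larger elementary abelian subgroup, then $E$ is moving.} By (C3) for $C_\cG(\langle z\rangle)$, the prime $\fp_E\subset H_z$ is minimal, so it is the annihilator of a homogeneous element. Thus $\fp_E\subseteq\fp_F$ for a moving $F$. By (C3) again, $F$ is conjugate to $E$ by a morphism fixing $z$.
\end{enumerate}

\smallskip
\emph{Step 3: endotrivial modules.} For finite $P\le S$, put $\omega_P=\omega\otimes_Rk^{tP}$. For homogeneous $x\in\fm$, the projectivity of $D[x^{-1}]$ gives
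\begin{equation}\label{eq:basechange}
\pi_*\omega_P[x^{-1}]\cong D[x^{-1}]\otimes_HH^*(P).
\end{equation}
So $\omega_P[x^{-1}]$ is an invertible module over $k^{tP}[x^{-1}]=C^*(BP)[x^{-1}]$.

Let $x_1,\dots,x_m$ generate $\fm$. Since $H^*(P)$ is finite over $H$, every $k^{tP}$-module is naturally the finite \v Cech limit of its localizations at the nonempty products of distinct $x_i$. It follows that $\Hom_{k^{tP}}(\omega_P,-)$ preserves sums, so $\omega_P$ is dualizable. Its evaluation map is an equivalence after inverting each $x_i$. Hence $\omega_P$ is invertible.

Let $\varphi\colon P\to P'$ be a morphism of $\cF$ between finite subgroups. A choice of homotopy in (C1) makes $\varphi^*\colon k^{tP'}\to k^{tP}$ a morphism of $R$-algebras, and gives an equivalence
\begin{equation}\label{eq:restrict}
\omega_{P'}\otimes_{k^{tP'}}k^{tP}\simeq\omega_P.
\end{equation}
Whatever the choice, the induced map on the modules \eqref{eq:basechange} is $1\otimes\varphi^*$.

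For a noncyclic elementary abelian $E\le S$, use (E1) to define $d(E)$ by $\omega_E\simeq\Sigma^{-d(E)}k^{tE}$. By \eqref{eq:restrict}, $d(E)=d(E')$ whenever $E$ is $\cF$-conjugate to a subgroup of $E'$.

\smallskip
\emph{Step 4: the function $d$ is constant.} Let $E_1$ and $E_2$ be four-groups. By (iii), after conjugating in $\cF$ we may assume that each $E_i$ is of one of two kinds:
\begin{enumerate}
\item[(a)] $E_i$ lies in an elementary abelian subgroup $E_i'$ of rank three;
\item[(b)] $E_i$ is a maximal elementary abelian subgroup of $S$, fully centralized, and moving.
\end{enumerate}
Consider the finite subgroups $P\le S$ of order at least $16$ which contain $E_1$ and $E_2$, contain $E_i'$ in case (a), and in case (b) contain a square root of each element of $E_i$ that is a square in $C_S(E_i)$. Such subgroups exist, and their finite overgroups have the same properties.

Suppose one such $P$ has a normal four-group $U$, so that $|P:C_P(U)|\le2$. We show that $d(E_i)=d(U)$. In case (a), the group $F=C_{E_i'}(U)$ is noncyclic and $FU$ is elementary abelian, so
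\[
d(E_i)=d(E_i')=d(F)=d(FU)=d(U).
\]
In case (b), we claim that $E_i=U$. If not, then by maximality $E_i$ does not centralize $U$, so $C_{E_i}(U)=\langle z\rangle$. Squares in $P$ centralize $U$. Hence no involution of $E_i$ other than $z$ is a square in $C_S(E_i)$. An $\cF$-automorphism of $E_i$ moving $z$ extends to an endomorphism of $C_S(E_i)$ by saturation, so $z$ is not a square there either. Since $E_i$ contains all involutions of $C_S(E_i)$, the latter group has no element of order four, and $C_S(E_i)=E_i$. Thus $P$ is dihedral or semidihedral of order at least $16$. Such groups have no normal four-group, which is a contradiction.

Suppose instead that none of these subgroups has a normal four-group. Then all of them are dihedral or semidihedral. As $S$ is infinite, we can choose two of them with $P<P'$ of index two. Then $P$ is dihedral, and all its four-groups are conjugate in $P'$. So again $d(E_1)=d(E_2)$.

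\smallskip
\emph{Step 5: a generator.} Let $d$ be the common value. A semidihedral group has no proper semidihedral subgroup. By (i), every finite subgroup of the infinite group $S$ therefore lies in one to which (E2) applies. Consequently $\omega_P\simeq\Sigma^{-d}k^{tP}$ for all finite $P\le S$. For $P\neq1$ we have $\pi_0k^{tP}=\F_2$, so $\omega_P$ has a \emph{unique} generator $u_P\in\pi_{-d}\omega_P$. By uniqueness, \eqref{eq:restrict} sends $u_{P'}$ to $u_P$.

For homogeneous $x\in\fm$, the classes $u_P$ thus define an element $u_x$ of
\[
\lim_P\bigl(D[x^{-1}]\otimes_HH^*(P)\bigr)\cong D[x^{-1}].
\]
Here we have used Corollary \ref{cor:stable} and the fact that $D[x^{-1}]$ is finitely generated and projective. The element $u_x$ becomes a basis after extension of scalars along $H\to H^*(P)$, and this map is finite and injective for suitable $P$ by Lemma \ref{lem:finite}. By lying over and Nakayama's lemma, $u_x$ generates the invertible module $D[x^{-1}]$, so it is a basis.

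The elements $u_x$ are compatible under further localization. By (ii), for $N=H$ and for $N=D$ we have
\[
N=\ker\Bigl(\prod_iN[x_i^{-1}]\to\prod_{i<j}N[(x_ix_j)^{-1}]\Bigr).
\]
Multiplication by the $u_{x_i}$ therefore induces an isomorphism $\Sigma^{-d}H\cong D$.
\end{proof}

\subsection{The prime $2$}
Dividing by a finite subgroup of the torus does not lower the order of $S$, so the induction needs some care.

\begin{thm}\label{thm:two}
For every $2$-local compact group $\cG$, the algebra $C^*(B\cG;\F_2)$ is Gorenstein, and satisfies Gorenstein duality and local Gorenstein duality of the same shift.
\end{thm}

\begin{proof}
By Theorem \ref{thm:equivalent}, it suffices to prove that $\cG$ is Gorenstein. Let $(S,\cF)$ be a counterexample with $|S|$ minimal. Every $p$-local finite group is Gorenstein \cite[Theorem 6.7]{CCM}, so $S$ is infinite.

By Proposition \ref{prop:key} and Lemma \ref{lem:quotient}, there is a fully centralized elementary abelian $E\ne1$ such that $C_\cF(E)/E$ is again a counterexample. Minimality forces $|C_S(E)/E|=|S|$, which means that $E\le Z(S)\cap S_0$. We can therefore repeat the argument. This produces finite normal subgroups
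\[
1=Z_0<Z_1<Z_2<\cdots
\]
of $S$, all contained in $S_0$, and counterexamples $\cF_n$ over $S/Z_n$, where $\cF_0=\cF$ and
\[
\cF_{n+1}=C_{\cF_n}(Z_{n+1}/Z_n)\big/(Z_{n+1}/Z_n).
\]
Say that $\varphi\in\Hom_\cF(P,S)$ is \emph{$n$-unipotent} if $Z_n\le P$ and, for $1\le i\le n$, it preserves $Z_i$ and induces the identity on $Z_i/Z_{i-1}$. By induction, the morphisms of $\cF_n$ are exactly those induced by $n$-unipotent morphisms.

Let $Z=\bigcup_nZ_n$. By (F3) the ascending chain $Z_n^\bullet\le S_0$ stabilizes. So does the descending chain of subgroups of $n$-unipotent elements in the finite group $W$. Fix $n$ beyond both points of stabilization. Then $Z\le Z_n^\bullet$, and each $n$-unipotent $w\in W$ is $m$-unipotent for all $m$. In particular, such a $w$ restricts to an automorphism of $Z$ of $2$-power order.

Now let $\varphi\colon P\to S$ be $n$-unipotent. By (F1), $\varphi|_{Z_n}=w|_{Z_n}$ for some $w\in W$, which is then $n$-unipotent. The extension $\varphi^\bullet$ is defined on $PZ$, and it agrees with $w$ on $Z_n^\bullet\ge Z$ by the uniqueness in (F3). It follows that $A=Z/Z_n$ is normal in $\cF_n$ and that $\Aut_{\cF_n}(A)$ is a finite $2$-group.

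Since $Z$ is infinite, $S/Z$ has smaller rank than $S$. Thus $\cF_n/A$ is Gorenstein, and by Lemma \ref{lem:quotient} so is $\cF_n$. This is a contradiction.
\end{proof}

\begin{cor}
Let $\cG$ be a $2$-local compact group.
\begin{enumerate}
\item The ring $H^*(B\cG;\F_2)$ is Gorenstein at every prime at which it is Cohen--Macaulay. In particular, it is generically Gorenstein.
\item If $F$ is the homotopy fiber of a homotopy monomorphism $B\cG\to BU(n)^\wedge_2$, then $H^*(F;\F_2)$ is a Poincar\'e duality algebra.
\end{enumerate}
\end{cor}

\begin{proof}
At a Cohen--Macaulay prime $\fp$, the local cohomology spectral sequence collapses and identifies the top local cohomology with a shift of $I_\fp$. This gives (1). By \cite[Proposition 5.7(1)]{BCHV21}, the conclusion of (2) is equivalent to $\cG$ being Gorenstein.
\end{proof}

\subsection{The shift}
The shift is determined by $\Hom_R(k,R)$, so it takes the known values for compact Lie groups, $2$-compact groups, and $2$-local finite groups. When $B\cG$ is simply connected, we can compute it by applying Theorem \ref{thm:localize} in mixed characteristic. The argument works at every prime.

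\begin{prop}\label{prop:shift}
Let $\cG$ be a $p$-local compact group of rank $r$ which is Gorenstein of shift $a$, and assume that $B\cG$ is simply connected. Then $a=r+2N$, where $N$ is the number of pseudoreflections in $W\le GL_r(\Q_p)$.
\end{prop}

\begin{proof}
Let $R=C^*(B\cG;\F_p)$, $\widetilde R=C^*(B\cG;\Z_p)$, and $A=\pi_*\widetilde R$. Passing to the limit in (C1) embeds $A$ in $H^*(S;\Z_p)$, whose torsion is killed by $|S/S_0|$. So the Bockstein spectral sequence of $B\cG$ stops at a finite page, and each homogeneous element of $\pi_*R$ has a power that lifts to $A$. Lift such powers for a finite set of algebra generators. Then $A/p\subseteq\pi_*R$ is finite over the $\Z_p$-algebra generated by the lifts, and so is $A$ by Nakayama's lemma in each degree. Hence $A$ is Noetherian (compare \cite{ACFJS}). Its maximal ideal is $\fn=(p)+\fp$, where $\fp=A_{<0}$ is a prime of dimension one.

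The $\widetilde R$-module $\widetilde\omega=\Hom_{\Z_p}(\Sigma\Gamma_\fn\widetilde R,\Z/p^\infty)$ is $p$-complete, and $\widetilde\omega/p\simeq\omega_R\simeq\Sigma^{-a}R$. Since $H^1(B\cG;\F_p)=0$, the group $\pi_{-a-1}\widetilde\omega$ is $p$-divisible, hence zero by completeness. The generator of $\omega_R$ therefore lifts to $\widetilde\omega$, and gives an equivalence $\Sigma^{-a}\widetilde R\simeq\widetilde\omega$. Dualizing, we find $\pi_*\Gamma_\fn\widetilde R\cong\Sigma^{a-1}I_\fn$. By Theorem \ref{thm:localize}, $\pi_*\Gamma_\fp\widetilde R\cong\Sigma^aI_\fp$.

By \cite{BLO14b}, $A_\fp=A\otimes\Q$ is the ring of $W$-invariants in a polynomial ring on $r$ generators of cohomological degree two. It is Cohen--Macaulay, so $H^r_\fp(A_\fp)\cong\Sigma^{a+r}\Hom_{\Q_p}(A_\fp,\Q_p)$. Its Poincar\'e series, in cohomological degrees, thus satisfies
\[
P(t^{-1})=(-1)^rt^{a+r}P(t).
\]
Put $s=t^2$ and $f(s)=|W|(1-s)^rP(t)$, so that $f(s^{-1})=s^{(a-r)/2}f(s)$. Molien's formula gives $f(1)=1$ and $f'(1)=-N/2$. Differentiating at $s=1$ yields $(a-r)/2=N$.
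\end{proof}

\subsection{Odd primes}
At odd primes, the cohomology of a compact Lie group with nonorientable adjoint representation can be Cohen--Macaulay without being Gorenstein. The usual example is $(S^1)^3\rtimes\Z/2$; see \cite{Ben}. The following variant has the smallest possible rank, and shows that Theorem \ref{thm:two} is sharp.

\begin{prop}\label{prop:odd}
For each odd prime $p$ and each $r\ge1$, there is a $p$-local compact group of rank $r$ which is not Gorenstein.
\end{prop}

\begin{proof}
Let $G=((S^1\times\Z/p)\rtimes\Z/2)\times(S^1)^{r-1}$, where $\Z/2$ acts by inversion. By \cite[Section 9]{BLO07}, $BG^\wedge_p$ is the classifying space of a $p$-local compact group of rank $r$. Its cohomology is
\[
H=\bigl(\F_p[x,y]\otimes\Lambda(e)\bigr)^{\Z/2}\otimes\F_p[t_2,\dots,t_r],
\]
where the involution negates $x$, $y$, and $e$. This ring is free over $\F_p[x^2,y^2,t_2,\dots,t_r]$ on $1,xe,ye,xy$. The last three classes span the socle of $H/(x^2,y^2,t_2,\dots,t_r)$. So $H$ is Cohen--Macaulay, and $\pi_*\Gamma_\fm C^*(BG)\cong\Sigma^{-r-1}H^{r+1}_\fm(H)$ has a three-dimensional socle. It is therefore not a shift of $I_\fm$, and Theorem \ref{thm:equivalent} applies.
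\end{proof}

\begin{cor}
All $p$-local compact groups of rank $r$ satisfy local Gorenstein duality if and only if $p=2$ or $r=0$.
\end{cor}

\begin{proof}
Combine Theorems \ref{thm:equivalent} and \ref{thm:two}, Proposition \ref{prop:odd}, and \cite[Theorem 6.7]{CCM}.
\end{proof}

\end{document}
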